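\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}
\newcommand{\sm}{\setminus}
\newcommand{\g}{\gamma}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cbar}{\widehat{\mathbb{C}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The combinatorial expansion factor]{Computing the combinatorial expansion factor\\ of expanding Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The combinatorial expansion factor of an expanding Thurston map is the growth rate of the number of tiles needed to join opposite sides. We prove that it can be computed to any prescribed accuracy from a two-tile subdivision rule. This answers a question of Bonk and Meyer.

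Unless the orbifold has signature $(2,2,2,2)$, we show that the factor is the infimum of the growth rates of finite periodic systems of loops. One ingredient is that such a map has no irrational measured lamination dominated by its own pullback.
\end{abstract}
\maketitle

\section{Introduction}
Expanding Thurston maps were introduced by Bonk and Meyer as topological models of post-critically finite rational maps whose Julia set is the sphere \cite{BM}. Such a map $f$ has an iterate described by a finite subdivision rule, and it equips the sphere with a family of visual metrics. The supremum of the expansion factors of these metrics is a conjugacy invariant $\Lambda_0(f)$, the combinatorial expansion factor \cite[Chapter 16]{BM}.

Yin proved that $\Lambda_0(f)\le(\deg f)^{1/2}$ if $f$ has no periodic critical points, and she computed $\Lambda_0(f)$ for Latt\`es-type maps \cite{Yin}. For a general map, a supermultiplicative inequality gives lower bounds which converge to $\Lambda_0(f)$, but it gives no estimate of the error. One-sided bounds of the same kind hold for contraction coefficients of virtual endomorphisms \cite{HP} and for D.~Thurston's asymptotic stretch factor \cite{Th}. Among the open problems in the last chapter of \cite{BM} is the question whether $\Lambda_0(f)$ can be computed effectively from the subdivision rule. In this paper, we prove that it can. We first recall the relevant notions.

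A {\bf Thurston map} is an orientation-preserving branched covering $f$ of $S^2$ of degree $d\ge2$ whose post-critical set $P$ is finite. Fix a Jordan curve $\CC\supset P$. The points of $P$ cut it into {\bf $0$-edges}. The closures of the components of $S^2\sm f^{-n}(\CC)$ are the {\bf $n$-tiles}. The map is {\bf expanding} if their diameters tend to zero uniformly, and then $\#P\ge3$. We allow periodic critical points throughout.

A set {\bf joins opposite sides} if it meets two disjoint $0$-edges, or all three $0$-edges when $\#P=3$. Let $D_n$ be the least number of $n$-tiles whose union is connected and joins opposite sides. The {\bf combinatorial expansion factor} is
$$
\Lambda_0(f)=\lim_{n\to\infty}D_n^{1/n}\in(1,\infty).
$$
It is independent of $\CC$, and $\Lambda_0(f^m)=\Lambda_0(f)^m$. If $f(\CC)\subset\CC$, then the $1$-tiles subdivide the two $0$-tiles. This subdivision, with labels recording the action of $f$ on cells, is a {\bf two-tile subdivision rule} for $f$. Every expanding Thurston map has an iterate with such a rule \cite[Theorem 15.1]{BM}.

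\begin{thm}\label{thm:algorithm}
There is an algorithm which, given an integer $m\ge1$, a two-tile subdivision rule for the iterate $f^m$ of an expanding Thurston map $f$, and a rational number $\varepsilon>0$, returns rational numbers $\lambda_-\le\Lambda_0(f)\le\lambda_+$ with $\lambda_+-\lambda_-<\varepsilon$.
\end{thm}

The upper bounds come from the following objects. Set $S=S^2\sm P$ and $S_n=S^2\sm f^{-n}(P)$. Choose a base point $x_0\in\bigcap_n S_n$ and let $G=\pi_1(S,x_0)$. A closed curve in $S$, or an element of $G$, is {\bf peripheral} if it is freely homotopic into a small punctured disc around a point of $P$. The inclusion induces a surjection $\iota_n:\pi_1(S_n,x_0)\to G$. A path $\delta$ in $S$ from $x_0$ to $f^n(x_0)$ gives a second homomorphism
$$
\varphi_n:\pi_1(S_n,x_0)\to G,\qquad a\mapsto\delta\cdot(f^n\circ a)\cdot\delta^{-1}.
$$

\begin{defi}\label{def:system}
Let $A,B\subset G$ be finite sets, where the elements of $B$ are peripheral. Let $\Omega$ consist of the elements of $A$, their inverses, and all powers of the elements of $B$. The pair $(A,B)$ is a {\bf loop system of type $(n,N)$} if $\,\Omega$ generates a subgroup containing a non-peripheral element, and for some choice of $\delta$:
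\begin{itemize}
\item[(1)] each $a\in A\cup B$ equals $\iota_n(\wt a)$, where $\varphi_n(\wt a)$ is a product of at most $N$ elements of $\,\Omega$;
\item[(2)] for $a\in B$, this product has the form $u_1\cdots u_r\,b\,u_r^{-1}\cdots u_1^{-1}$, where $b$ is a power of an element of $B$.
\end{itemize}
\end{defi}

The existence of a loop system of a given type does not depend on $x_0$.

\begin{thm}\label{thm:formula}
Let $f$ be an expanding Thurston map whose orbifold does not have signature $(2,2,2,2)$. Then
$$
\Lambda_0(f)=\inf\{N^{1/n}:\ f\text{ has a loop system of type }(n,N)\}.
$$
Moreover, there is a constant $C$ such that for infinitely many $n$, the map $f$ has a loop system of type $(n,N)$ with $\Lambda_0(f)^n\le N\le C\Lambda_0(f)^n$.
\end{thm}

This is an analogue of the Berger--Wang formula, which recovers a joint spectral radius from periodic products \cite{BW}. To prove it, we study paths whose forward images grow at the slowest possible rate. Two such paths can be concatenated whenever they meet. Hence they fill only finitely many essential subsurfaces, and a recurrent subsurface yields loop systems. Finiteness arguments of this kind underlie Pilgrim's decomposition along stable multicurves \cite{Pi} and the study of wandering continua by Cui, Peng and Tan \cite{CPT}.

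If the slowest paths fill no essential subsurface, then their images accumulate on a lamination. For Latt\`es maps, compare the description of full wandering continua by Cui and Gao \cite{CG}. We treat this case by the following theorem. Here $i(\cdot,\cdot)$ is the geometric intersection number in $S$, and measured laminations have compact support.

\begin{thm}\label{thm:lamination}
Let $f$ be an expanding Thurston map and $\mu$ be a measured lamination on $S$ which is not a weighted multicurve. Suppose that there is a constant $C$ such that
\begin{equation}\label{eq:dominated}
i(a,\mu)\le C\,i(f\circ a,\mu)\quad\text{for every closed curve $a$ in }S_1.
\end{equation}
Then the orbifold of $f$ has signature $(2,2,2,2)$.
\end{thm}

Its proof uses the equality case in the contraction of Thurston's pullback map \cite{DH}, applied to limits on noded spheres in the spirit of Selinger \cite{Se}. We obtain no bound on the running time in Theorem \ref{thm:algorithm}, and we do not decide whether $\Lambda_0(f)$ is always algebraic.

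\section{Slow paths}
From now on, $f$ is an expanding Thurston map and $\Lambda=\Lambda_0(f)$. Constants never depend on $n$. A disc is a simply connected proper subdomain of $S^2$.

\subsection{Length of paths}
For $p\in P$, the {\bf $0$-flower} $W(p)$ is the complement of the union of the $0$-edges not containing $p$. It is a disc meeting $P$ only at $p$. A set joins opposite sides if and only if it lies in no $0$-flower. The components of the sets $f^{-n}(W(p))$ are the {\bf $n$-flowers}. The closure of an $n$-flower is the union of the $n$-tiles containing a given point of $f^{-n}(P)$ \cite[Chapter 5]{BM}.

For a path $\g$, let $\ell(\g)$ be the largest number of non-overlapping subpaths of $\g$ none of which lies in a $0$-flower. Set
$$
\ell_n(\g)=\ell(f^n\circ\g)\quad\text{and}\quad E_n=\min\{\ell_n(\g):\ \ell(\g)\ge1\}.
$$
Clearly $\ell(\g\cdot\g')\le\ell(\g)+\ell(\g')+1$. If $\g$ can be cut into $r$ pieces lying in $n$-flowers, then $\ell_n(\g)<r$. Conversely, $\g$ can be cut into at most $2\ell_n(\g)+1$ such pieces. To see this, cut successively at the first moment when the current piece lies in no $n$-flower, and split each completed piece once more near its end.

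\begin{lem}\label{lem:length}
We have $\ell_{k+n}(\g)\ge\ell_k(\g)E_n$ for every path $\g$. Moreover,
$$
(D_n-8)/4\le E_n\le4D_n\quad\text{and}\quad E_n\le\Lambda^n.
$$
\end{lem}
\begin{proof}
The path $f^k\circ\g$ has $\ell_k(\g)$ non-overlapping subpaths which lie in no $0$-flower. Each contributes at least $E_n$ to $\ell_{k+n}(\g)$.

Take a path realizing $E_n$. At most three of its points already join opposite sides. Cut it into at most $2E_n+4$ pieces lying in $n$-flowers, with these points among the cut points. The endpoints of each piece lie in two intersecting $n$-tiles. Thus $D_n\le4E_n+8$.

Any two points of an $n$-tile are joined, through its interior, by a path with two pieces lying in $n$-flowers. Joining three points in a connected union of $D_n$ tiles gives $E_n\le4D_n$. So $E_n^{1/n}\to\Lambda$. Since $E_{kn}\ge E_n^k$, we get $E_n\le\Lambda^n$.
\end{proof}

\begin{defi}
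A path $\g$ is {\bf slow} if $\ell_n(\g)=O(\Lambda^n)$. Its image is a {\bf slow continuum}. Two points are in the same {\bf slow class} if they are joined by a slow path.
\end{defi}

Subpaths, reverses, finite concatenations, images under $f$ and lifts by $f$ of slow paths are slow. So the union of two intersecting slow continua is a slow continuum. If $\g$ is slow and $\eta>0$, then $f^n\circ\g$ can be cut into $O(\Lambda^n)$ pieces of diameter less than $\eta$, because $k$-flowers are small for a fixed large $k$.

\begin{lem}\label{lem:existence}
There is a non-constant slow path.
\end{lem}
\begin{proof}
Choose $m_0$ with $E_m\ge1$ for $m\ge m_0$. Let $\lambda>\Lambda$. Since $E_n/\lambda^n\to0$, infinitely many $n$ satisfy $E_n/\lambda^n\le E_m/\lambda^m$ for all $m_0\le m\le n$. For such $n$, a path $\g$ realizing $E_n$ satisfies
$$
\ell_k(\g)\le E_n/E_{n-k}\le\lambda^k\quad\text{for }k\le n-m_0.
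$$
Apply this with $\lambda_i\downarrow\Lambda$ and $n_i\to\infty$ to get paths $\g_i$. For each $\eta>0$, they can be cut into a bounded number of pieces of diameter less than $\eta$. So they can be reparametrized to be equicontinuous, and a subsequence converges to a path $\g$. It is non-constant, since no $\g_i$ lies in a $0$-flower.

For each $k$, the path $\g$ can be cut into at most $2\Lambda^k+1$ pieces lying in closures of $k$-flowers. Choose $k_0$ such that the closure of every $k_0$-flower lies in a $0$-flower. Then $\ell_k(\g)\le2\Lambda^{k+k_0}$.
\end{proof}

\subsection{Winding around post-critical points}
A continuum is {\bf inessential} if it lies in a disc containing at most one point of $P$, and {\bf essential} otherwise. Equivalently, it is inessential if some complementary component contains at least $\#P-1$ points of $P$. Each component of the preimage under $f^n$ of such a disc is a disc containing at most one point of $f^{-n}(P)\supset P$. Hence images of essential continua are essential.

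The length $\ell$ does not count turns around a point of $P$. The next lemma controls them.

\begin{lem}\label{lem:winding}
Each $p\in P$ has an arbitrarily small closed Jordan neighborhood $\Delta_p$ with the following property. Let $K$ be an essential slow continuum outside the slow class of $p$. Then every slow path in $K\cap\Delta_p$ with endpoints on $\partial\Delta_p$ winds at most once around $p$.
\end{lem}
\begin{proof}
Suppose that a path in $\Delta_p\sm\{p\}$ with endpoints on $\partial\Delta_p$ winds more than once. Its lift to the universal cover meets its own translate by one period. So the path has a closed subpath of winding number $\pm1$. Thus we are done if some neighborhood of $p$ contains no slow loop with non-zero winding number around $p$.

Suppose that every neighborhood contains such a loop. Then the same holds at a periodic point $p'=f^j(p)$. Choose a Jordan domain $V\ni p'$ so small that every component of every $f^{-i}(V)$ lies in a $0$-flower, and that the component $V_p\ni p$ of $f^{-j}(V)$ lies in $W(p)$. Let $J\subset V\sm\{p'\}$ be a slow loop with non-zero winding number. For multiples $i$ of the period of $p'$, let $V^i$ be the component of $f^{-i}(V)$ containing $p'$. Fix such a multiple $k$ with $V^k\subset V$, and let $J'\subset V^k$ be a closed lift by $f^k$ of a multiple of $J$. Let $J_p,J'_p\subset V_p$ be closed lifts by $f^j$ of multiples of $J,J'$. Choose $\Delta_p$ disjoint from $J_p\cup J_p'$.

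We claim that an essential slow continuum $K$ meeting $\Delta_p$ lies in the slow class of $p$. This will prove the lemma. A slow path in $K$ from $\Delta_p$ to $\partial V_p$ meets both $J_p$ and $J_p'$. So $J$ and $J'$ are joined by a slow path in $V$. Hence there is a slow path $\alpha_0$ in $V$ from a point $x\in J$ to a point $x'\in J'$ with $f^k(x')=x$.

Let $\alpha_i\subset V^{ik}$ be a lift of $\alpha_{i-1}$ by $f^k$ starting at the endpoint of $\alpha_{i-1}$. The concatenation $\alpha$ of all $\alpha_i$ is a path from $x$ to $p'$. Its part with $ik>n$ is mapped by $f^n$ into a $0$-flower. Therefore
$$
\ell_n(\alpha)\le\sum_{ik\le n}\big(\ell_{n-ik}(\alpha_0)+1\big)=O(\Lambda^n).
$$
A lift of $\alpha$ by $f^j$ is a slow path from $J_p$ to $p$. Since $K$ meets $J_p$, the claim follows.
\end{proof}

\section{Loop systems}
\subsection{Upper bounds}
\begin{lem}\label{lem:upper}
If $f$ has a loop system of type $(n,N)$, then $\Lambda^n\le N$.
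\end{lem}
\begin{proof}
Write $\Omega^r$ for the set of products of at most $r$ elements of $\Omega$. By Definition \ref{def:system}, every element of $\Omega$ equals $\iota_n(\wt a)$ with $\varphi_n(\wt a)\in\Omega^N$. Take a non-peripheral $h_0\in\Omega^r$. Inductively, write $h_k=\iota_n(\wt h_k)$ with $h_{k+1}:=\varphi_n(\wt h_k)\in\Omega^{rN^{k+1}}$.

By lifting homotopies, every loop representing $h_k$ is the image under $f^{kn}$ of a closed curve freely homotopic to $h_0$ in $S$. This curve lies in no $0$-flower, since $h_0$ is non-peripheral. The elements of $\Omega$ have representatives with bounded $\ell$, because all powers of a peripheral loop can be taken inside one $0$-flower. Thus $E_{kn}=O(N^k)$, and the lemma follows from Lemma \ref{lem:length}.
\end{proof}

Suppose that a non-peripheral Jordan curve $c$ is isotopic in $S$ to a component of $f^{-m}(c)$ of degree $N$. Then $A=\{c\}$ and $B=\emptyset$ give a loop system of type $(km,N^k)$ for every $k\ge1$. In particular $N>1$, that is, $f$ has no Levy cycles.

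\subsection{Closing up an essential slow continuum}
\begin{prop}\label{prop:closing}
Suppose that there is an essential slow continuum. Then for infinitely many $n$, the map $f$ has a loop system of type $(n,N)$ with $N=O(\Lambda^n)$.
\end{prop}
\begin{proof}
{\bf Step 1: Find a recurrent subsurface.}

A continuum $K$ induces a partition of $P$. Two points are in the same block if they lie in the same component of $S^2\sm K$, and points of $K$ are singletons. Enlarging $K$ refines the partition. Call a slow continuum {\bf saturated} if it contains all points of $P$ in its slow class and no larger slow continuum induces a strictly finer partition. Every slow continuum lies in a saturated one.

Let $K$ be essential and saturated. In each component of $S^2\sm K$ containing at least two points of $P$, choose a relatively compact Jordan domain containing these points. Let $\Sigma(K)$ be the complement in $S$ of these domains. Its boundary curves are non-peripheral, because $K$ is essential.

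Two saturated continua in the same slow class lie in a third one with the same partition. So the isotopy class of $\Sigma(K)$ depends only on the slow class. Continua in different slow classes are disjoint, and $\partial\Sigma(K)$ can be chosen arbitrarily close to $K$. Hence all these boundary curves are pairwise disjoint up to isotopy. It follows that there are only finitely many pairs $(\Sigma(K),P\cap K)$ up to isotopy.

Choose essential saturated continua $K_n$ with $f(K_n)\subset K_{n+1}$. After shifting the indices, infinitely many $K_n$ have the same pair $(\Sigma,Q)$ as $K:=K_0$. We consider only these $n$. Note that $f^n(Q)\subset Q$.

Take $x_0\in K$ and let $H=\pi_1(\Sigma,x_0)\subset G$. It contains a non-peripheral element. Let $A$ be a finite generating set of $H$. For $p\in Q$, choose a path $\sigma_p$ in $\Sigma$ from $x_0$ to the puncture $p$, and let $b_p\in H$ be the loop around $p$ along $\sigma_p$. Set $B=\{b_p:p\in Q\}$.

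\medskip
\noindent{\bf Step 2: Choose representatives.}

Let $\g$ be a slow path with image $K$. Cut it into pieces of small diameter. Any loop in $\Sigma$ can be pushed arbitrarily close to $K$. Since disjoint pieces have positive distance, the loop then follows a chain of pieces in which consecutive ones intersect. Away from $Q$, it is homotopic to the corresponding concatenation of subpaths of $\g^{\pm1}$. A passage near $p\in Q$ is homotopic to a path which follows a piece of $\g^{\pm1}$ almost up to $p$, turns around $p$, and leaves along another such piece.

Thus each $a\in A$, and each $\sigma_p$, is homotopic in $S$ to a concatenation of a fixed number of paths of two kinds: subpaths of $\g^{\pm1}$ avoiding $P$, and paths in an arbitrarily small neighborhood of $Q$. Given $n$, modify them in very small neighborhoods of the points of $K\cap f^{-n}(P)\subset f^{-n}(Q)$ so that they lie in $S_n$. We obtain elements $\wt a\in\pi_1(S_n,x_0)$ with $\iota_n(\wt a)=a$ for $a\in A\cup B$. The loops $f^n\circ\wt a$ lie in $\Sigma(K_n)$.

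\medskip
\noindent{\bf Step 3: Estimate the images in $G$.}

Choose loops $z_p\in G$ around the points $p\in P$ whose product, in a suitable order, is trivial. All but one of them form a basis $Y$ of $G$. Let $|\cdot|$ be the word length with respect to $Y$ together with all powers of the $z_p$ with $p\in Q$.

Fix disjoint neighborhoods $\Delta_p$ from Lemma \ref{lem:winding}, and smaller neighborhoods $\Delta_p'$ in their interiors. Choose $\delta$ to be a path of bounded length outside all $\Delta_p$, followed by a subpath of $f^n\circ\g^{\pm1}$ ending at $f^n(x_0)$ and modified near $Q$.

The loop $\delta\cdot(f^n\circ\wt a)\cdot\delta^{-1}$ can be cut into $O(\Lambda^n)$ pieces of small fixed diameter. So it makes $O(\Lambda^n)$ excursions into the $\Delta_p$ which reach $\Delta_p'$. Here we may assume that $x_0$ lies outside all $\Delta_p$. For $p\notin Q$, each such excursion is a slow path in $K_n$ and winds at most once by Lemma \ref{lem:winding}. For $p\in Q$, an arbitrary number of turns has bounded word length. The rest of the loop stays in a fixed compact part of $S$. Hence
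$$
|\varphi_n(\wt a)|=O(\Lambda^n)\quad\text{for }a\in A.
$$
The same argument for $\sigma_p$ gives
$$
\varphi_n(\wt b_p)=u\,z_{p'}^{\,k}\,u^{-1},\quad\text{where }p'=f^n(p)\in Q,\ k\ge1,\ |u|=O(\Lambda^n).
$$
Since $\Sigma(K_n)$ is isotopic to $\Sigma$, all these elements lie in a single conjugate $w^{-1}Hw$.

\medskip
\noindent{\bf Step 4: Project to $H$.}

Let $T$ be the Cayley tree of $(G,Y)$, and $T_H$ the smallest $H$-invariant subtree containing $1$. The quotient $T_H/H$ is finite. Compose the nearest point projection onto $T_H$ with an equivariant choice of a nearby element of $H$. This gives an $H$-equivariant map $\Pi:G\to H$.

We claim that $\Pi$ is Lipschitz from $|\cdot|$ to the word metric of $\Omega$. It suffices to compare $\Pi(g)$ and $\Pi(gz_p^k)$ for $p\in Q$. Both $g$ and $gz_p^k$ lie on the axis of $gz_pg^{-1}$. If no non-trivial power of this element lies in $H$, then the axis meets $T_H$ in a segment of bounded length, because $T_H/H$ is finite. So its projection is bounded. Otherwise $gz_pg^{-1}=vb_pv^{-1}$ for some $v\in H$, since a loop in $\Sigma$ which is homotopic to the puncture $p$ in $S$ is so in $\Sigma$. Then the axis lies at bounded distance from the coset $v\langle b_p\rangle$, which has diameter $1$ for $\Omega$. This proves the claim.

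Replacing $w$ by $\Pi(w)^{-1}w$, we may assume that $\Pi(w)=1$. For $a\in A$, the element $h=w\varphi_n(\wt a)w^{-1}$ lies in $H$, and
$$
h=\Pi(hw)=\Pi(w\varphi_n(\wt a)).
$$
So $h$ has $\Omega$-length $O(\Lambda^n)$. Similarly $w\varphi_n(\wt b_p)w^{-1}=vb_{p'}^kv^{-1}$, where $v\in H$ can be chosen at bounded distance from $\Pi(wu)$. So $v$ has $\Omega$-length $O(\Lambda^n)$. After replacing $\delta$ by $w\cdot\delta$, the pair $(A,B)$ is the required loop system.
\end{proof}

\section{Laminations dominated by their pullbacks}
\subsection{Extremal length}
We recall some standard facts. Assume $\#P\ge4$, and let $\mathcal T$ be the Teichm\"uller space of $(S^2,P)$. We identify measured laminations with measured foliations.
\begin{itemize}
\item[(T1)] For $\tau\in\mathcal T$ and $\mu\ne0$, there is a unique integrable holomorphic quadratic differential $q$ on the punctured sphere $\tau$ with horizontal foliation $\mu$ \cite{HM}. Its area $\|q\|$ is the extremal length $\Ext_\tau(\mu)$.
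\item[(T2)] We have $\Ext_\tau(\mu)=\sup_a i(a,\mu)^2/\Ext_\tau(a)$, where $a$ ranges over the non-peripheral Jordan curves \cite{GM}.
\item[(T3)] The function $\frac12\log\Ext_\tau(\mu)$ is $1$-Lipschitz in $\tau$ \cite{Ke}. Its derivative in the direction of a Beltrami differential $\nu$ is $\operatorname{Re}\int\nu q/\|q\|$ \cite{Ga}.
\item[(T4)] Thurston's pullback map $\sigma:\mathcal T\to\mathcal T$ is $1$-Lipschitz, and its derivative is the pullback of Beltrami differentials. If the orbifold of $f$ is hyperbolic, then $\|D\sigma^2\|$ is bounded away from $1$ over every compact subset of the moduli space \cite[\S\S3, 5]{DH}.
\end{itemize}
We also use two further results. A non-zero integrable meromorphic quadratic differential on $\cbar$ has cylinders of closed regular geodesics in a dense set of directions \cite{Ma}. Any sequence of rational maps of a fixed positive degree has a subsequence which, after postcomposition with M\"obius maps, converges locally uniformly outside a finite set to a non-constant rational map \cite[\S2]{DF}.

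\subsection{Proof of Theorem \ref{thm:lamination}}
The existence of $\mu$ forces $\#P\ge4$. So if the signature is not $(2,2,2,2)$, then the orbifold is hyperbolic. We assume this and derive a contradiction. Set $k=(\#P)^2$.

\medskip
\noindent{\bf Step 1: Pull back a Teichm\"uller ray.}

After scaling $\mu$, let $q_0$ be a differential of area one with horizontal foliation $\mu$ and vertical foliation $v$. Let $\tau(t)$, $t\ge0$, be the Teichm\"uller ray whose differential $q_t$ has horizontal foliation $e^t\mu$ and vertical foliation $e^{-t}v$. Set $\tau_j(t)=\sigma^j(\tau(t))$. The map $f^j$ is represented by a rational map from $\tau_j(t)$ to $\tau(t)$. Let $\wt q_{j,t}$ be the pullback of $q_t$ by this map. For a closed curve $a$ in $S$, let $L_j(a,t)$ be the infimum of the $\wt q_{j,t}$-lengths of the curves homotopic to $a$ in $S$.

The number $L_0(a,t)$ lies between the maximum and the sum of $e^ti(a,\mu)$ and $e^{-t}i(a,v)$. The cone metrics of $q_0$ and $\wt q_{1,0}$ are bi-Lipschitz equivalent by a piecewise linear homeomorphism isotopic to the identity rel $P$. So for every closed curve $a$ in $S_1$,
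$$
i(a,v)\le C\big(i(f\circ a,v)+i(f\circ a,\mu)\big).
$$
Together with \eqref{eq:dominated}, this gives $L_0(a,t)\le CL_0(f\circ a,t)$ for all $t\ge0$. Hence $L_j\le CL_{j+1}$. Since $\wt q_{j,t}$ has area $d^j$, the definition of extremal length yields
\begin{equation}\label{eq:ext}
L_l(a,t)^2\le C\Ext_{\tau_j(t)}(a)\qquad(0\le l\le j\le k+2)
\end{equation}
for all Jordan curves $a$ and all $t\ge0$.

By \eqref{eq:ext} and (T2), we have $\Ext_{\tau_j(t)}(\mu)\le Ce^{-2t}$. So by (T3) and (T4), the function $b_j(t)=-\frac12\log\Ext_{\tau_j(t)}(\mu)$ satisfies
\begin{equation}\label{eq:defect}
b_j(t)=t+O(1),\qquad b_j'\le1,\qquad\int_0^\infty(1-b_j'(t))\,dt<\infty.
\end{equation}
Let $q_{j,t}$ be the differential of area one on $\tau_j(t)$ whose horizontal foliation is a multiple of $\mu$. This multiple is comparable to $e^t$, and
\begin{equation}\label{eq:derivative}
b_j'(t)=\operatorname{Re}\int q_{j,t}\,\overline{\wt q_{j,t}}\big/|\wt q_{j,t}|.
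\end{equation}

\medskip
\noindent{\bf Step 2: Choose a sequence of times.}

Since $\mu$ is not a multicurve, the horizontal foliation of $q_0$ has a minimal component. The first return to a short vertical segment cuts this component into a bounded number of rectangles. One of them has area bounded below, and its height $h$ is as small as we like. For $t\in[-\log h,1-\log h]$, this rectangle contains a Euclidean square of definite size for $q_t$. By \eqref{eq:defect}, we can choose such times $t_n\to\infty$ with
\begin{equation}\label{eq:times}
b_j'(t_n)\to1\quad\text{for all }j\le k+2.
\end{equation}

\medskip
\noindent{\bf Step 3: Take limits.}

We pass to subsequences freely. A {\bf chart of level $j$} is a sequence of conformal identifications of the spheres $\tau_j(t_n)$ with $\cbar$ such that each marked point converges, and $q_{j,t_n}$ converges locally uniformly outside the set $Z_j$ of limits of marked points. Any sequence of identifications has such a subsequence. The limit $q_j^\infty$ is integrable, so it has only simple poles, all in $Z_j$. The chart is {\bf non-degenerate} if $q_j^\infty\ne0$. In this case $\#Z_j\ge4$.

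A closed curve $c$ in $\cbar\sm Z_j$ defines homotopy classes $c_n$ in $S$ for large $n$. Call $c$ {\bf tall} if $\liminf e^{t_n}i(c_n,\mu)>0$. In a degenerate chart the $q_{j,t_n}$-length of $c$ tends to zero, so no curve is tall. In a non-degenerate chart, a closed regular non-horizontal geodesic of $q_j^\infty$ is transverse to the horizontal foliation of $q_{j,t_n}$ for large $n$. It therefore realizes its intersection number with this foliation, and it is tall. Moving it in its cylinder, we get a tall Jordan curve avoiding any given finite set.

Send three fixed points of the square in Step 2 to $0,1,\infty$. The conformal embeddings of the square converge to an embedding, so we get a non-degenerate chart of level $0$. Let $c$ be a tall Jordan curve in it. It has an annular neighborhood of definite width. Hence $i(a,c_n)\le CL_0(a,t_n)$ for every Jordan curve $a$. By \eqref{eq:ext} and (T2), the extremal length of $c_n$ on $\tau_k(t_n)$ is bounded.

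So $c_n$ is the core of a conformally embedded copy of a fixed annulus in $\tau_k(t_n)$. Normalize these embeddings at three points. They converge to an embedding whose core curve is tall. Thus we have a non-degenerate chart of level $k$.

Now choose charts of levels $k-1,\dots,0$ successively, forgetting the earlier chart of level $0$. We choose them so that the rational maps from $\tau_j(t_n)$ to $\tau_{j-1}(t_n)$ converge outside a finite set to a non-constant rational map $g_j$. Set $g=g_1\circ\cdots\circ g_k$. By \eqref{eq:dominated}, the image under $g$ of a tall curve avoiding a suitable finite set is tall. Hence $q_0^\infty\ne0$. In the chart of level $j$, we have
\begin{equation}\label{eq:limit}
\wt q_{j,t_n}\to(g_1\circ\cdots\circ g_j)^*q_0^\infty\ne0
\end{equation}
locally uniformly outside a finite set.

By \eqref{eq:derivative} and \eqref{eq:times}, the meromorphic function $q_k^\infty/g^*q_0^\infty$ is non-negative almost everywhere. So it is a positive constant. Comparing orders at any point $z$ gives
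$$
\ord_zq_k^\infty+2=\deg_zg\cdot\big(\ord_{g(z)}q_0^\infty+2\big)\ge\deg_zg.
$$
Since $q_k^\infty$ has at most $\#P-4$ zeros, we obtain
\begin{equation}\label{eq:degree}
\deg_zg\le\#P-2.
\end{equation}

\medskip
\noindent{\bf Step 4: Find a Levy cycle.}

If the marked points had distinct limits in the chart of level $k$, then $\tau_k(t_n)$ would stay over a compact subset of the moduli space. By (T4), the numbers $b_{k+2}'(t_n)$ would be bounded away from $1$, contrary to \eqref{eq:times}. So some $z_k\in Z_k$ is the limit of at least two marked points.

Set $z_{j-1}=g_j(z_j)$. Let $c^j_n$ be the isotopy class in $S$ of a small circle around $z_j$ in the chart of level $j$. For large $n$, the class $c^j_n$ contains a component of $f^{-1}(c^{j-1}_n)$ of degree $\deg_{z_j}g_j$. The curve $c_n^k$ is non-peripheral since $\#Z_k\ge4$. Hence all $c_n^j$ are non-peripheral.

The extremal length of $c_n^j$ on $\tau_j(t_n)$ tends to zero. By \eqref{eq:ext}, $L_l(c^j_n,t_n)\to0$ for $l<j$. On the other hand, a curve which intersects $c_n^l$ essentially must cross a fixed annulus around $z_l$. Its length $L_l$ is then bounded below by \eqref{eq:limit}. Therefore $i(c_n^l,c_n^j)=0$ for large $n$, and the curves $c_n^0,\dots,c_n^k$ lie in at most $\#P-3$ isotopy classes.

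By \eqref{eq:degree}, at most $\#P-3$ of the $k=(\#P)^2$ numbers $\deg_{z_j}g_j$ exceed one. So $\#P$ consecutive ones are equal to one. Two of the corresponding curves are isotopic, which gives a Levy cycle. This contradicts Lemma \ref{lem:upper}.\hfill$\square$

\section{Computing the expansion factor}
\subsection{Limits of inessential slow paths}
In this subsection, we assume that every slow continuum is inessential. Identify $S^2$ with $\cbar$ so that $\CC$ is a circle, and give $S$ its complete hyperbolic metric. The $0$-tiles become ideal polygons. Give $S_1$ the metric pulled back by $f$.

\begin{lem}\label{lem:simple}
There is a slow path $\g$ with distinct endpoints such that all paths $\g_n=f^n\circ\g$ lie in $S$. Moreover, for all $m,n\ge0$, a lift of $\g_n$ to the universal cover of $S$ meets at most one lift of $\g_m$.
\end{lem}
\begin{proof}
Let $K$ be a slow continuum. For each $n$, the set $f^n(K)$ is inessential. So $K$ lies in a disc $V_n$ which contains at most one point of $f^{-n}(P)$ and satisfies $f^n(V_n)\ne S^2$. If $K$ had two complementary components, then one of them would lie in $V_n$ for infinitely many $n$. This is impossible, since $f^n$ maps a given non-empty open set onto $S^2$ for all large $n$. Thus $K$ does not separate the sphere, and it contains at most one point of $\bigcup_nf^{-n}(P)$.

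By Lemma \ref{lem:existence}, there is a slow path $\g$ with distinct endpoints which avoids $\bigcup_nf^{-n}(P)$. If $\g_n$ meets $\g_m$, then their union is a non-separating continuum in $S$. So it lies in a disc in $S$, and the last statement follows.
\end{proof}

For a closed geodesic $a$ and a path $\delta$ in $S$, let $\langle a,\delta\rangle$ be the number of lifts of $a$ to the universal cover which separate the endpoints of a lift of $\delta$. A path in a $j$-flower is homotopic to a concatenation of two paths in $j$-tiles and a path arbitrarily near the center of the flower. Only finitely many lifts of $a$ meet a given lift of a $j$-tile. Hence
\begin{equation}\label{eq:crossing}
\langle a,\delta\rangle\le C_a(\ell_j(\delta)+1)\quad\text{for }j=0,1.
\end{equation}

Fix a closed geodesic $a_0$ which cuts $S$ into discs and once-punctured discs. Let $\UU$ be a union of small horoball neighborhoods of the cusps, disjoint from $a_0$. We take them so small that any two passages of closed geodesics through the same component of $\UU$ cross inside a fixed larger cusp neighborhood.

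\begin{lem}\label{lem:geodesics}
For large $n$, there are closed geodesics $\beta_n$ with the following properties.
\begin{itemize}
\item[(1)] The path $\g_n$ is homotopic in $S$, rel endpoints, to $\delta_n\cdot\beta_n\cdot\delta_n'$, where $\ell(\delta_n)$ and $\ell(\delta_n')$ are bounded.
\item[(2)] We have $i(\beta_n,\beta_m)=O(\Lambda^n+\Lambda^m)$.
\item[(3)] The length $l_n$ of $\beta_n\sm\UU$ satisfies $l_n^{1/n}\to\Lambda$.
\item[(4)] The number $r_n$ of passages of $\beta_n$ through $\UU$ is $o(l_n)$.
\end{itemize}
\end{lem}
\begin{proof}
Choose $k$ such that no $k$-flower contains both endpoints of $\g$. By homotopy lifting and Lemma \ref{lem:length},
\begin{equation}\label{eq:lower}
\ell(\alpha)\ge E_{n-k}\quad\text{for every path $\alpha$ homotopic to $\g_n$ in $S$ rel endpoints.}
\end{equation}
Let $\g_n'$ be the part of $\g_n$ between the first and the last time that it is outside the interior of $\UU$. It determines a reduced edge path in the graph dual to the $0$-tiles. This graph has two vertices and at least three edges. So the edge path extends, by at most two edges, to a cyclically reduced closed path. Realize the extension by a path $s_n$ of bounded length outside the interior of $\UU$.

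By \eqref{eq:lower}, the closed curve $\g_n'\cdot s_n$ is non-peripheral for large $n$. Let $\beta_n$ be its geodesic representative. It crosses the $0$-edges in the order given by the cyclically reduced path. This proves (1).

If lifts of $\beta_n$ and $\beta_m$ cross, then the corresponding lifts of $\g_n'\cdot s_n$ and $\g_m'\cdot s_m$ intersect. A lift of $\g_n'$ meets at most one lift of $\g_m'$ by Lemma \ref{lem:simple}. It meets $O(\Lambda^n)$ lifts of $s_m$, since $\g_n'$ consists of $O(\Lambda^n)$ small pieces and $s_m$ is a path of bounded length in a fixed compact set. The same holds with $n$ and $m$ exchanged, and a lift of $s_n$ meets boundedly many lifts of $s_m$. This proves (2).

Each component of $\beta_n\sm a_0$ has bounded length outside $\UU$. So (1) and \eqref{eq:crossing} give $l_n\le C\,i(a_0,\beta_n)=O(\Lambda^n)$. Each passage through $\UU$ lies in a $0$-flower, and consecutive passages are a definite distance apart. So $\ell(\beta_n)\le C(l_n+1)$, and (3) follows from (1) and \eqref{eq:lower}. Finally, the choice of $\UU$ and (2) give $r_n^2=O(\Lambda^n)$. This proves (4).
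\end{proof}

We regard a measured lamination also as a measure on the unit tangent bundle invariant under the geodesic flow. Its total mass is its length.

\begin{lem}\label{lem:limits}
Let $\lambda>\Lambda$. There are measured laminations $\mu_j$ on $S$ and $\nu_j$ on $S_1$, for $j\ge0$, with the following properties.
\begin{itemize}
\item[(1)] All $\mu_j$ are supported on one geodesic lamination $\mathcal L$. The length of $\mu_0$ is $1$, and the length of $\mu_j$ is at most $\lambda^j$.
\item[(2)] We have $f_*\nu_j=\mu_{j+1}$.
\item[(3)] For every closed curve $a$ in $S_1$,
$$
i(a,\mu_j)\le i_{S_1}(a,\nu_j)\le i(f\circ a,\mu_{j+1}).
$$
\end{itemize}
\end{lem}
\begin{proof}
Since $l_n/\lambda^n\to0$, there is an infinite set of $n$ with $l_{n+j}\le\lambda^jl_n$ for all $j\ge0$. Along a subsequence of this set, arclength on $\beta_{n+j}\sm\UU$ divided by $l_n$ converges to a compactly supported measure $\mu_j$ on the unit tangent bundle, for every $j$. We count both orientations with weight $1/2$. By Lemma \ref{lem:geodesics}(4), $\mu_j$ is invariant under the geodesic flow.

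If geodesics in the supports of $\mu_j$ and $\mu_{j'}$ crossed, then $i(\beta_{n+j},\beta_{n+j'})$ would be at least a positive multiple of $l_n^2$. This contradicts Lemma \ref{lem:geodesics}(2) and (3). So (1) holds.

Lift the homotopy in Lemma \ref{lem:geodesics}(1) for $\g_{n+1}$ by $f$. We find that $\g_n$ is homotopic to $\wt\delta\cdot\wt\beta_{n+1}\cdot\wt\delta'$. Here $\wt\beta_{n+1}$ is a geodesic segment in $S_1$ lifting $\beta_{n+1}$, and $\ell_1(\wt\delta),\ell_1(\wt\delta')$ are bounded. Define $\nu_j$ as a limit of the segments $\wt\beta_{n+j+1}$, with the same normalization. Then (2) holds. The support of $\nu_j$ lies in $f^{-1}(\mathcal L)$, so $\nu_j$ is a measured lamination.

For (3), we may assume that $a$ is a geodesic of $S_1$ which is non-peripheral in $S$ when proving the first inequality. Let $a^*$ be its geodesic representative in $S$. By \eqref{eq:crossing},
$$
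i(a^*,\beta_n)=\langle a^*,\g_n\rangle+O(1)=\langle a^*,\wt\beta_{n+1}\rangle+O(1).
$$
In the universal cover of $S$, each lift of $a$ is at bounded distance from the corresponding lift of $a^*$. So up to a bounded error, the last number is at most the number of transverse crossings of $a$ and $\wt\beta_{n+1}$. Replace $n$ by $n+j$, divide by $l_n$, and pass to the limit. The passages through the cusps contribute $o(l_n)$ crossings. The continuity of intersection numbers \cite{Bo} now gives the first inequality. The second follows from (2), since $f$ is a local isometry from $S_1$ to $S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}
By Lemma \ref{lem:upper}, we only need to construct loop systems of type $(n,N)$ with $N=O(\Lambda^n)$ for infinitely many $n$. By Proposition \ref{prop:closing}, we may assume that every slow continuum is inessential. Choose $\lambda>\Lambda$ such that no integer lies in $(\Lambda^m,\lambda^m]$ for $1\le m\le\#P$, and apply Lemma \ref{lem:limits}.

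Suppose that $\mu_{j+1}$ is a weighted multicurve, with weights $\mu_{j+1}(c')$. Then $\nu_j$ consists of components $\wt c$ of the preimages of these curves. Their weights $w(\wt c)$ satisfy
\begin{equation}\label{eq:weights}
\sum_{f(\wt c)=c'}w(\wt c)\deg(f|_{\wt c})=\mu_{j+1}(c').
\end{equation}
Any Jordan curve $a$ can be put in minimal position in $S$ with all $\wt c$ at once, and then moved off $f^{-1}(P)$. So Lemma \ref{lem:limits}(3) gives $i(a,\mu_j)\le\sum w(\wt c)\,i(a,\wt c)$. Taking curves $a$ disjoint from all $\wt c$, we see that $\mu_j$ is supported on their isotopy classes. Taking a curve $a$ which crosses exactly one class $c$, we get
\begin{equation}\label{eq:flow}
\mu_j(c)\le\sum_{\wt c\text{ isotopic to }c}w(\wt c).
\end{equation}
In particular, $\mu_j$ is also a weighted multicurve. There are two cases.

\medskip
{\bf Case 1:} Some $\mu_j$ is not a weighted multicurve. Then none of the later ones is. Up to scaling, $\mathcal L$ carries finitely many ergodic transverse measures. So there are $j$ and $k\ge1$ such that $\mu_j$ is not a weighted multicurve and $\mu_j,\mu_{j+k}$ have the same ergodic components. Then $\mu_{j+k}\le C\mu_j$, and Lemma \ref{lem:limits}(3) gives
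$$
i(a,\mu_j)\le i(f^k\circ a,\mu_{j+k})\le C\,i(f^k\circ a,\mu_j)
$$
for every closed curve $a$ in $S_k$. The map $f^k$ has the same orbifold as $f$. This contradicts Theorem \ref{thm:lamination}.

\medskip
{\bf Case 2:} All $\mu_j$ are supported on the multicurve $\Gamma$ of closed leaves of $\mathcal L$. Form a directed graph on $\Gamma$. It has an arrow $c\to c'$ for each component of $f^{-1}(c')$ isotopic to $c$, labeled by the degree of that component. Let $M_k(c)$ be the least product of labels along a chain of $k$ arrows starting at $c$. Set $M_k(c)=\infty$ if there is no such chain, and $M_0(c)=1$. By \eqref{eq:flow} and \eqref{eq:weights},
$$
\sum_c\mu_j(c)M_{k+1}(c)\le\sum_{c'}\mu_{j+1}(c')M_k(c'),
$$
where terms of weight zero are omitted. Hence
$$
\sum_c\mu_0(c)M_k(c)\le\sum_c\mu_k(c)=O(\lambda^k).
$$
Since $\mu_0\ne0$, there are chains of every length $k$ whose product is $O(\lambda^k)$. A chain decomposes into cycles of length at most $\#\Gamma<\#P$ and a remainder of bounded length. So some cycle of length $m<\#P$ has product $N\le\lambda^m$. By the choice of $\lambda$, we have $N\le\Lambda^m$. As noted after Lemma \ref{lem:upper}, this cycle gives a loop system of type $(km,N^k)$ for every $k\ge1$.\hfill$\square$

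\subsection{Proof of Theorem \ref{thm:algorithm}}
Since $\Lambda_0(f^m)=\Lambda_0(f)^m$, we may assume that $m=1$. The rule determines the post-critical set, the signature of the orbifold, and the complex of $n$-tiles for every $n$.

Suppose first that the signature is $(2,2,2,2)$. Then $f$ lifts to a covering of the torus which is the double cover of $S^2$ branched over $P$. The integer matrix $M$ of this covering on homology can be computed from the rule, up to sign. The map $f$ is Thurston equivalent to a Latt\`es-type map with linear part $M$ \cite[Chapter 3]{BM}.

Let $F$ be a lift of the covering to $\mathbb R^2$. Since $f$ is expanding, $F^{-n}$ maps all unit squares to uniformly small sets when $n$ is large. As $F^{-n}$ is at bounded distance from $M^{-n}$, we get $\|M^{-n}\|<1$. So the Latt\`es-type map is expanding, and it is topologically conjugate to $f$ \cite[Chapters 6 and 11]{BM}. By \cite[\S2]{Yin}, $\Lambda$ is the smaller of the absolute values of the eigenvalues of $M$. This number is computable.

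Suppose now that the signature is not $(2,2,2,2)$. The numbers $D_n$ are computed by a finite search. By Lemma \ref{lem:length}, the numbers $((D_n-8)/4)^{1/n}$, defined for large $n$, are lower bounds for $\Lambda$ and converge to $\Lambda$.

The surface $S_n$ deformation retracts onto the graph dual to the $n$-tiles. The homomorphisms $\iota_n$ and $\varphi_n$ are induced by explicit maps of these finite graphs. A loop system is therefore witnessed by finitely many words in free groups: the elements of $A$ and $B$, their lifts, the path $\delta$, the products in Definition \ref{def:system}, and one non-peripheral element. Whether such data form a witness is decided by word reduction. So we can enumerate all types $(n,N)$ of loop systems. By Theorem \ref{thm:formula}, the numbers $N^{1/n}$ are upper bounds for $\Lambda$, and their infimum is $\Lambda$.

Run the two enumerations in parallel. Stop when a lower bound and an upper bound are found to differ by less than $\varepsilon/2$, and round them outward to rational numbers with errors less than $\varepsilon/4$. The procedure terminates, and its output has the required property.\hfill$\square$

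\begin{thebibliography}{99}
\bibitem{BW} M.~A. Berger and Y.~Wang, Bounded semigroups of matrices, \emph{Linear Algebra Appl.} 166 (1992), 21--27.
\bibitem{Bo} F.~Bonahon, Bouts des vari\'et\'es hyperboliques de dimension 3, \emph{Ann. of Math.} 124 (1986), 71--158.
\bibitem{BM} M.~Bonk and D.~Meyer, \emph{Expanding Thurston maps}, Math. Surveys Monogr. 225, Amer. Math. Soc., 2017.
\bibitem{CG} G.~Cui and Y.~Gao, Wandering continua for rational maps, arXiv:1404.7606.
\bibitem{CPT} G.~Cui, W.~Peng and L.~Tan, Renormalizations and wandering Jordan curves of rational maps, \emph{Comm. Math. Phys.} 344 (2016), 67--115.
\bibitem{DF} L.~DeMarco and X.~Faber, Degenerations of complex dynamical systems, \emph{Forum Math. Sigma} 2 (2014), e6.
\bibitem{DH} A.~Douady and J.~H. Hubbard, A proof of Thurston's topological characterization of rational functions, \emph{Acta Math.} 171 (1993), 263--297.
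\bibitem{Ga} F.~P. Gardiner, Measured foliations and the minimal norm property for quadratic differentials, \emph{Acta Math.} 152 (1984), 57--76.
\bibitem{GM} F.~P. Gardiner and H.~Masur, Extremal length geometry of Teichm\"uller space, \emph{Complex Variables Theory Appl.} 16 (1991), 209--237.
\bibitem{HP} P.~Ha\"issinsky and K.~M. Pilgrim, An algebraic characterization of expanding Thurston maps, \emph{J. Mod. Dyn.} 6 (2012), 451--476.
\bibitem{HM} J.~Hubbard and H.~Masur, Quadratic differentials and foliations, \emph{Acta Math.} 142 (1979), 221--274.
\bibitem{Ke} S.~P. Kerckhoff, The asymptotic geometry of Teichm\"uller space, \emph{Topology} 19 (1980), 23--41.
\bibitem{Ma} H.~Masur, Closed trajectories for quadratic differentials with an application to billiards, \emph{Duke Math. J.} 53 (1986), 307--314.
\bibitem{Pi} K.~M. Pilgrim, \emph{Combinations of complex dynamical systems}, Lecture Notes in Math. 1827, Springer, 2003.
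\bibitem{Se} N.~Selinger, Thurston's pullback map on the augmented Teichm\"uller space and applications, \emph{Invent. Math.} 189 (2012), 111--142.
\bibitem{Th} D.~P. Thurston, From rubber bands to rational maps: a research report, \emph{Res. Math. Sci.} 3 (2016), Art. 15.
\bibitem{Yin} Q.~Yin, Latt\`es maps and combinatorial expansion, arXiv:1109.2664.
\end{thebibliography}
\end{document}
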